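\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$\Omega(1)$ is nonstandard of Euclidean type]
{A short proof that $\Omega(1)$ is a nonstandard algebra of Euclidean type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

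\begin{abstract}
Let $\kk$ be algebraically closed with $\operatorname{char}\kk\ne2$.
Asashiba has shown that the four-dimensional selfinjective algebra
$\Omega(1)$ is of Euclidean type but is not standard. He also determined
the sources of its connected Galois coverings, and found two Galois
coverings whose composite is a non-Galois covering of $\Omega(1)$.
We give a short proof of all these statements from the definitions.
Every category involved is described by subspaces of $\Omega(1)$.
The orbit realization then comes from taking dual bases, and the list
of sources from comparing three products of two generators.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

We work over an algebraically closed field $\kk$ of characteristic
different from $2$. Algebras are finite-dimensional, categories and
functors are $\kk$-linear, and $gf$ denotes $f$ followed by $g$.
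It is asserted in \cite[p.~45]{BHS04} and \cite[p.~158]{BS05}, on the
basis of \cite{Sko}, that the selfinjective algebras of Euclidean type
are exactly the standard representation-infinite domestic ones.
Asashiba \cite{Asa} recently found a counterexample. Our purpose is to
simplify the proof of his theorem.

An algebra is \emph{standard} if it has a Galois covering whose source
is a simply connected locally bounded category \cite[\S1.2]{Sko}.
The selfinjective algebras of \emph{Euclidean type} are, up to
isomorphism, the orbit algebras $\widehat B/G$. Here $\widehat B$ is the
repetitive category of a tilted algebra $B$ of extended Dynkin type, and
the group $G$ of automorphisms is \emph{admissible}: it acts freely on
objects, with finitely many orbits.

The counterexample is the algebra $\Omega(1)$ of \cite{BHS07}, namely
\begin{equation}\label{eq:A}
 A=\kk\langle a,b\rangle/(a^2,\ ab+ba,\ b^2-ab).
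\end{equation}
Write $K$ for the path algebra of the Kronecker quiver
$0\rightrightarrows1$. As a hereditary algebra of type
$\widetilde{\mathbb A}_1$, it is tilted of extended Dynkin type.

\begin{maintheorem}[Asashiba \cite{Asa}]
Let $A$ be given by \eqref{eq:A}.
\begin{enumerate}
\item The algebra $A$ has dimension four and is basic, connected and
selfinjective. Some automorphism $\delta$ of $\widehat K$ generates an
admissible infinite cyclic group with
$\widehat K/\langle\delta\rangle\cong A$. In particular, $A$ is of
Euclidean type.
\item Up to isomorphism, the source of any connected Galois covering of
$A$ is $\calC_\infty:=\widehat K$ or one of the categories
$\calC_n:=\widehat K/\langle\delta^n\rangle$ with $n\ge1$.
No category in this list is simply connected, so $A$ is not standard.
\item There exist a simply connected category $\calD$ and connected
Galois coverings
\[
 \calD\xrightarrow{\ P\ }\calC_\infty\xrightarrow{\ Q\ }A
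\]
whose composite $H=QP$ is a covering, but not a Galois covering.
\end{enumerate}
\end{maintheorem}

Nonstandardness of $A$ was stated in \cite[Proposition~5.3]{BS06}, but
the argument there has a gap, as explained in \cite[\S4]{Asa}.
The proof in \cite{Asa} is the only earlier proof of Theorem~A that we
know. It quotes results on quivers and relations for repetitive
categories, orbit categories and smash products, and a theorem
reconstructing a Galois covering as a smash product.
We use none of these. We regard each morphism space as a subspace of
$A$, so that composition is multiplication and the covering functors
are inclusions. We never need to find defining relations for a category.
Each part of the theorem then admits a further simplification.

For (1), the proof in \cite{Asa} transforms the relations of
$\widehat K$ into those of $A$ by an explicit change of arrows that
depends on the vertex. We start instead from the category with morphism
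spaces $A_{j-i}$, whose quotient by the shift is visibly $A$.
Dual bases identify it with $\widehat K$ without calculation.

For (2), the proof in \cite[\S5]{Asa} shows that the radical and its
square are homogeneous for the grading induced by a covering. It then
treats two cases in the graded quotient, using that the multiplication
form is nondegenerate, is nonsymmetric and has a unique isotropic line.
We lift two generators directly. One of their squares and one of their
mixed products are nonzero, and this already makes the lifts parallel.

For (3), we omit the analysis of deck transformations in
\cite[Proposition~7.2]{Asa}. Once $\calD$ is simply connected, (2)
prevents $H$ from being Galois.

Several ideas are taken from earlier work. The plan of listing all
sources, the use of cancellation in the Galois group, the arrow count in
Proposition~\ref{prop:not-sc}, and the grid $\calD$ with the reason for
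its simple connectedness are all from \cite{Asa}.
Crawford \cite[Proposition~3.1]{Cra} uses a similar comparison of a
square with a mixed product for gradings of the Jordan plane, which is
the quadratic dual of $A$.
Our description of coverings by subspaces is a concrete form of the
correspondence between coverings and gradings \cite{Green,CM}.
Lemma~\ref{lem:chain} is a small case of the relation between a graded
selfinjective algebra and its Beilinson algebra \cite{Chen,Guo}.
No result of these papers is assumed below.

Section~\ref{sec:conventions} fixes the definitions.
Part (1) is proved in Section~\ref{sec:orbit}, part (2) in
Sections~\ref{sec:sources} and \ref{sec:nonstandard}, and part (3) in
Section~\ref{sec:grid}.

\section{Conventions on coverings, and the algebra}\label{sec:conventions}

We recall the definitions, which agree with those of \cite{Asa}, and
then describe $A$ and its coverings.

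A category $\calC$ is \emph{locally bounded} if distinct objects are
nonisomorphic, all endomorphism algebras are local, and
$\bigoplus_y\calC(x,y)$ and $\bigoplus_y\calC(y,x)$ are
finite-dimensional for every $x$. It is \emph{connected} if any two
objects are linked by a zigzag of nonzero morphisms.
A functor $F\colon\calC\to\calR$ between locally bounded categories is a
\emph{covering} if it is surjective on objects and induces isomorphisms
\[
 \bigoplus_{Fy=r}\calC(x,y)\cong\calR(Fx,r),\qquad
 \bigoplus_{Fy=r}\calC(y,x)\cong\calR(r,Fx)
\]
for all objects $x$ of $\calC$ and $r$ of $\calR$. The covering is
\emph{connected} if $\calC$ is. It is \emph{Galois with group $G$} if
$G$ acts on $\calC$ by automorphisms, $Fg=F$ for all $g\in G$, and $G$
acts freely and transitively on the objects of each fiber.

Let $G$ act on $\calC$, freely on objects. The \emph{orbit category}
$\calC/G$ of \cite[\S3.1]{Gab} has the orbits as objects. In terms of
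representatives,
\[
 (\calC/G)(Gx,Gy)=\bigoplus_{g\in G}\calC(x,gy),
\]
and the composite of $f\colon x\to gy$ and $f'\colon y\to hz$ is
$g(f')f$.

The nonisomorphisms of a locally bounded category $\calC$ form its
radical. The \emph{quiver} $\Gamma$ of $\calC$ has
$\dim\bigl(\rad(x,y)/\rad^2(x,y)\bigr)$ arrows $x\to y$.
A \emph{presentation} is a full functor $\kk\Gamma\to\calC$ which is the
identity on objects and has admissible kernel $I$.
A \emph{minimal relation} is a nonzero linear combination of parallel
paths which lies in $I$ and has no nonempty proper subsum in $I$.
\emph{Homotopy} of walks is generated, compatibly with concatenation, by
cancelling an arrow against its formal inverse and by identifying paths
that occur in the same minimal relation. The classes of closed walks at
a vertex form the \emph{fundamental group} of the presentation.
We call $\calC$ \emph{simply connected} if it is connected, $\Gamma$ has
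no oriented cycle, and this group is trivial for every presentation.

\begin{lemma}\label{lem:algebra}
Grade $A$ by word length and put $s=ab$. The nonzero components of $A$
are
\[
 A_0=\kk,\qquad A_1=\kk a\oplus\kk b,\qquad A_2=\kk s,
\]
and multiplication $A_1\times A_1\to A_2$ is a nondegenerate pairing.
The algebra $A$ is selfinjective and local, with radical
$J=A_1\oplus A_2$. In particular, it is basic and connected.
\end{lemma}

\begin{proof}
The three relations are linearly independent in the four-dimensional
span of the words of length two. So $A_2$ is a line, spanned by
$s=ab=b^2=-ba$. We have $as=a^2b=0$ and $bs=(ba)b=-ab^2=-as=0$, whence
$A_3=0$. Thus $J$ is a nilpotent ideal of codimension one.

For $u\in\lambda a+\mu b+\kk s$ and $v\in\lambda'a+\mu'b+\kk s$, we get
\begin{equation}\label{eq:product}
 uv=(\lambda\mu'-\mu\lambda'+\mu\mu')\,s.
\end{equation}
This pairing on $A_1$ has determinant $1$. Taking the coefficient of $s$
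in a product therefore gives a nondegenerate associative bilinear form
on $A$. Hence $A$ is a Frobenius algebra, and so is selfinjective.
\end{proof}

We view $A$ as a category with one object. A covering
$F\colon\calC\to A$ is injective on each morphism space, and
\emph{we identify $\calC(x,y)$ with its image in $A$}.
For all objects $x,y,z$ we then have
\begin{gather}
 1\in\calC(x,x),\qquad
 \calC(y,z)\,\calC(x,y)\subseteq\calC(x,z),\label{eq:category}\\
 A=\bigoplus_w\calC(x,w)=\bigoplus_w\calC(w,x).\label{eq:covering}
\end{gather}
An automorphism $g$ of $\calC$ with $Fg=F$ satisfies
\begin{equation}\label{eq:invariant}
 \calC(gx,gy)=\calC(x,y)\quad\text{as subspaces of }A.
\end{equation}
Conversely, subspaces of $A$ satisfying \eqref{eq:category} form a
category. If \eqref{eq:covering} holds and $\calC(x,y)\subseteq J$ for
$x\ne y$, this category is locally bounded and the inclusions define a
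covering of $A$. A permutation $g$ of the objects satisfying
\eqref{eq:invariant} defines an automorphism, which leaves every
morphism unchanged as an element of $A$.

\section{The realization as an orbit algebra}\label{sec:orbit}

We prove Theorem~A(1) by describing $\widehat K$ through subspaces of $A$.

The repetitive category $\widehat K$ has objects $(m,e)$, where
$m\in\ZZ$ and $e\in\{0,1\}$, and
\[
 \widehat K\bigl((m,e),(m,e')\bigr)=K(e,e'),\qquad
 \widehat K\bigl((m,e),(m+1,e')\bigr)=K(e',e)^*.
\]
Here $*$ denotes the $\kk$-dual. All other morphism spaces vanish, and
composition comes from the bimodule structures of $K$ and $K^*$.
Give $(m,e)$ the number $2m+e$. Then $\widehat K(i,j)=0$ unless
$0\le j-i\le2$, and $\widehat K(i,i)$ and $\widehat K(i,i+2)$ are copies
of $\kk$. The space $\widehat K(i,i+1)$ is the plane $K(0,1)$ for even
$i$ and its dual for odd $i$. Consecutive planes are composed by
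evaluation.

\begin{lemma}\label{lem:chain}
Let $\calL$ be the category with object set $\ZZ$ given by the subspaces
$\calL(i,j)=A_{j-i}$. Then $\widehat K\cong\calL$.
\end{lemma}

\begin{proof}
In both categories, the morphism space from $i$ to $j$ has dimension
$1,2,1$ for $j-i=0,1,2$ and is zero otherwise. In both, composition
pairs consecutive planes nondegenerately.

Work in either category, and write $s$ for the given generator of each
space of morphisms $i\to i+2$. Choose a basis $(c_0,d_0)$ of the
morphisms $0\to1$. Taking dual bases successively in both directions, we
obtain bases $(c_i,d_i)$ of the morphisms $i\to i+1$ such that
$(d_{i+1},c_{i+1})$ is dual to $(c_i,d_i)$. That is,
\begin{equation}\label{eq:dual}
 c_{i+1}c_i=d_{i+1}d_i=0,\qquad c_{i+1}d_i=d_{i+1}c_i=s
 \qquad(i\in\ZZ).
\end{equation}
So the two categories have bases with the same composition table.
\end{proof}

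From now on we identify $\calC_\infty=\widehat K$ with $\calL$, and we
keep bases $(c_i,d_i)$ of $A_1$ satisfying \eqref{eq:dual}.
The shift $i\mapsto i+1$ satisfies \eqref{eq:invariant}, and so defines
an automorphism $\delta$. The group $\langle\delta\rangle$ is infinite
cyclic and acts freely and transitively on objects. Since
\eqref{eq:covering} holds, the inclusions form a connected Galois
covering $Q\colon\calC_\infty\to A$ with this group.

By the definition of an orbit category, $\calC_n$ has object set
$\ZZ/n\ZZ$ and morphism spaces
\begin{equation}\label{eq:Cn}
 \calC_n(i,j)=\bigoplus_{m\equiv j-i\ (\mathrm{mod}\ n)}A_m,
\end{equation}
composed by multiplication in $A$. The formula also holds for
$n=\infty$ if congruence is read as equality of integers.
The case $n=1$ gives the following, which together with
Lemma~\ref{lem:algebra} proves Theorem~A(1).

\begin{corollary}\label{cor:orbit}
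The infinite cyclic group $\langle\delta\rangle$ is admissible, and
$\widehat K/\langle\delta\rangle\cong A$.
\end{corollary}

\section{The sources of connected Galois coverings}\label{sec:sources}

We next show that every connected Galois covering has a source of the
form \eqref{eq:Cn}. Let $F\colon\calC\to A$ be such a covering, with an
arbitrary group $G$, and fix an object $x$. Each object of $\calC$ is
$gx$ for exactly one $g\in G$.

\begin{lemma}\label{lem:parallel}
There are $g\in G$ and a subspace $W\subseteq\calC(x,gx)$ such that
$J=W\oplus\kk s$.
\end{lemma}

\begin{proof}
Suppose that $f\in\calC(x,y)$ is a unit of $A$. Right multiplication by
$f$ is a bijection of $A$ sending $\calC(y,z)$ into $\calC(x,z)$ for
every $z$. By \eqref{eq:covering}, each of these restrictions is
bijective. Yoneda's lemma makes $f$ an isomorphism, so $y=x$.
Thus $\calC(x,y)\subseteq J$ for $y\ne x$. Since also
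$\calC(x,x)=\kk\oplus(J\cap\calC(x,x))$, the spaces $J\cap\calC(x,y)$
span $J$. We can therefore choose $g,h\in G$ and
\[
 u\in J\cap\calC(x,gx),\qquad v\in J\cap\calC(x,hx)
\]
such that $u,v,s$ is a basis of $J$. It suffices to show that $g=h$.

In the coordinates of \eqref{eq:product} we have
$\lambda\mu'-\mu\lambda'\ne0$. In particular, $\mu$ and $\mu'$ are not
both zero, and by symmetry we may assume that $\mu\ne0$. Then
\begin{equation}\label{eq:key}
 u^2=\mu^2s\ne0,\qquad uv-vu=2(\lambda\mu'-\mu\lambda')s\ne0.
\end{equation}
By \eqref{eq:invariant}, $u$ also lies in $\calC(gx,g^2x)$ and in
$\calC(hx,hgx)$, while $v$ lies in $\calC(gx,ghx)$. Hence
\[
 u^2\in\calC(x,g^2x),\qquad vu\in\calC(x,ghx),\qquad uv\in\calC(x,hgx).
\]
These three products are multiples of $s$. By \eqref{eq:key}, $s$
belongs to the first space and to at least one of the other two.
The sums in \eqref{eq:covering} are direct, so $g^2=gh$ or $g^2=hg$.
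Either equality gives $g=h$.
\end{proof}

\begin{proposition}\label{prop:sources}
Let $\ell\in\{1,2,\dots,\infty\}$ be the order of the element $g$ in
Lemma~\ref{lem:parallel}. Then $G=\langle g\rangle$ and
$\calC\cong\calC_\ell$.
\end{proposition}

\begin{proof}
Let $\phi\colon A\to A$ be the linear bijection which fixes $1$ and $s$
and sends each $u\in A_1$ to the unique element of $W\cap(u+\kk s)$.
Since $sJ=Js=0$, it is an algebra automorphism.
Put $x_i=g^ix$ for $i\in\ZZ$. By \eqref{eq:invariant} we have
$\phi(A_1)=W\subseteq\calC(x_i,x_{i+1})$, so \eqref{eq:category} gives
\[
 \phi(A_m)\subseteq\calC(x_i,x_{i+m})\qquad(i\in\ZZ,\ m=0,1,2).
\]
The three spaces $\phi(A_m)$ already have sum $A$. For every object $y$,
\eqref{eq:covering} therefore forces
\begin{equation}\label{eq:all}
 \calC(x_i,y)=\bigoplus_{m:\ x_{i+m}=y}\phi(A_m),\qquad
 \calC(y,x_i)=\bigoplus_{m:\ x_{i-m}=y}\phi(A_m).
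\end{equation}
As $\calC$ is connected, the $x_i$ are all of its objects, and
$G=\langle g\rangle$. Moreover, $x_i=x_j$ exactly when $i\equiv j$
modulo $\ell$. Comparing \eqref{eq:all} with \eqref{eq:Cn}, we see that
$i\mapsto x_i$ and $f\mapsto\phi(f)$ define an isomorphism
$\calC_\ell\to\calC$.
\end{proof}

\section{Nonstandardness}\label{sec:nonstandard}

To finish Theorem~A(2), we examine the sources just found.

\begin{proposition}\label{prop:not-sc}
For $\ell\in\{1,2,\dots,\infty\}$, the category $\calC_\ell$ is not
simply connected.
\end{proposition}

\begin{proof}
In \eqref{eq:Cn}, the summands with $m\ge1$ form the radical and those
with $m=2$ form its square. So the quiver of $\calC_\ell$ consists of
two arrows $i\to i+1$ at each vertex $i$. For finite $\ell$ it has an
oriented cycle.

For $\ell=\infty$, take the presentation sending the two arrows
$i\to i+1$ to $c_i$ and $d_i$, and name the arrows accordingly.
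In a minimal relation with more than one term, every path has length at
least two and has nonzero image. By \eqref{eq:dual} and $A_3=0$, the
only such paths starting at $i$ are $c_{i+1}d_i$ and $d_{i+1}c_i$.
Each contains one $d$-arrow. Homotopy thus preserves the number of
$d$-arrows in a walk, where inverses are counted negatively.
This number is $1$ for the closed walk $c_0^{-1}d_0$ and $0$ for a
constant walk. The fundamental group of this presentation is therefore
nontrivial.
\end{proof}

Propositions~\ref{prop:sources} and \ref{prop:not-sc} yield the last
assertion of Theorem~A(2).

\begin{corollary}\label{cor:nonstandard}
No covering of $A$ with simply connected source is Galois. Thus $A$ is
not standard.
\end{corollary}

\section{The grid covering and its composite}\label{sec:grid}

We obtain the coverings of Theorem~A(3) by separating the lines
$\kk c_i$ and $\kk d_i$.

For $z=(p,q)\in\ZZ^2$ and $i=p+q$, define subspaces of $A$ by
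\begin{equation}\label{eq:grid}
 \begin{aligned}
 \calD(z,z)&=\kk,&\qquad \calD(z,z+(1,0))&=\kk c_i,\\
 \calD(z,z+(0,1))&=\kk d_i,& \calD(z,z+(1,1))&=\kk s,
 \end{aligned}
\end{equation}
and put $\calD(z,w)=0$ for all other $w\in\ZZ^2$. By \eqref{eq:dual} and
$sJ=Js=0$, these subspaces satisfy \eqref{eq:category}. They form a
locally bounded category $\calD$. Let $P\colon\calD\to\calC_\infty$ send
$(p,q)$ to $p+q$ and be the inclusion on each morphism space.

\begin{proposition}\label{prop:grid}
The category $\calD$ is simply connected, $P$ is a Galois covering, and
$H=QP$ is a covering which is not Galois.
\end{proposition}

\begin{proof}
Let $Pz=i$. The four lines of morphisms starting at $z$ are spanned by
$1,c_i,d_i,s$, and the four ending at $z$ by $1,c_{i-1},d_{i-1},s$.
Each list consists of bases of $A_0$, $A_1$ and $A_2$. Hence both $P$
and $H$ are coverings. Translation by $(1,-1)$ preserves the subspaces
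\eqref{eq:grid}, and so defines an automorphism $\tau$ with $P\tau=P$.
The group $\langle\tau\rangle$ acts freely and transitively on each
fiber of $P$, so $P$ is Galois.

The quiver of $\calD$ is the square grid, with arrows $z\to z+(1,0)$ and
$z\to z+(0,1)$. It is connected and has no oriented cycle.
Take any presentation. Each arrow must go to a nonzero element of the
corresponding line in \eqref{eq:grid}. By \eqref{eq:dual}, both paths
from $z$ to $z+(1,1)$ go to nonzero multiples of $s$. They therefore
occur together in a minimal relation and are homotopic. So the
fundamental group of the presentation is a quotient of the fundamental
group of the grid with all its unit squares filled in. That space is
the plane, and hence $\calD$ is simply connected.

By Corollary~\ref{cor:nonstandard}, the covering $H$ is not Galois.
\end{proof}

This proves Theorem~A(3) and completes the proof of Theorem~A.

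\begin{remark}
The hypothesis $\operatorname{char}\kk\ne2$ was used only in
\eqref{eq:key}, and it cannot be dropped. In characteristic $2$,
\eqref{eq:dual} holds with $(c_i,d_i)=(b,a+b)$ for even $i$ and
$(c_i,d_i)=(a+b,b)$ for odd $i$. The map $(p,q)\mapsto(q+1,p)$ then
preserves the subspaces \eqref{eq:grid}. It raises $p+q$ by one and
conjugates $\tau$ to $\tau^{-1}$, so together with $\tau$ it generates a
group acting freely and transitively on $\ZZ^2$. In that case $H$ is
Galois and $A$ is standard.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Asa}
H.~Asashiba,
\emph{A nonstandard selfinjective algebra of Euclidean type},
arXiv preprint, October 2026.

\bibitem{BHS04}
R.~Bocian, T.~Holm and A.~Skowro\'nski,
\emph{Derived equivalence classification of weakly symmetric algebras of
Euclidean type}, J. Pure Appl. Algebra \textbf{191} (2004), 43--74.

\bibitem{BHS07}
R.~Bocian, T.~Holm and A.~Skowro\'nski,
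\emph{Derived equivalence classification of nonstandard selfinjective
domestic algebras}, Comm. Algebra \textbf{35} (2007), 515--526.

\bibitem{BS05}
R.~Bocian and A.~Skowro\'nski,
\emph{Weakly symmetric algebras of Euclidean type},
J. Reine Angew. Math. \textbf{580} (2005), 157--199.

\bibitem{BS06}
R.~Bocian and A.~Skowro\'nski,
\emph{Socle deformations of selfinjective algebras of Euclidean type},
Comm. Algebra \textbf{34} (2006), 4235--4257.

\bibitem{Chen}
X.-W.~Chen,
\emph{Graded self-injective algebras ``are'' trivial extensions},
arXiv:0903.3295.

\bibitem{CM}
C.~Cibils and E.~N.~Marcos,
\emph{Skew category, Galois covering and smash product of a
$k$-category}, Proc. Amer. Math. Soc. \textbf{134} (2006), 39--50.

\bibitem{Cra}
S.~Crawford,
\emph{Group coactions on two-dimensional Artin--Schelter regular
algebras}, arXiv:2304.05937.

\bibitem{Gab}
P.~Gabriel,
\emph{The universal cover of a representation-finite algebra},
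Lecture Notes in Math. \textbf{903}, Springer, 1981, 68--105.

\bibitem{Green}
E.~L.~Green,
\emph{Graphs with relations, coverings and group-graded algebras},
Trans. Amer. Math. Soc. \textbf{279} (1983), 297--310.

\bibitem{Guo}
J.~Y.~Guo,
\emph{Coverings and truncations of graded selfinjective algebras},
arXiv:1002.4910.

\bibitem{Sko}
A.~Skowro\'nski,
\emph{Selfinjective algebras of polynomial growth},
Math. Ann. \textbf{285} (1989), 177--199.

\end{thebibliography}

\end{document}
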